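\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dabs}{\Delta^{\mathrm{abs}}}
\newcommand{\Dmax}{\Delta^{\mathrm{max}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
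\newtheorem{example}[theorem]{Example}

\title[Ergodic averages on singular laminations]{Ergodic averages and heat diffusion on noncompact laminations and singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a pointwise ergodic theorem for harmonic measures on Riemannian laminations of any dimension. It needs neither compactness nor completeness and is uniform over all domains in the leaves and their coverings. For holomorphic foliations by curves with arbitrary singularities it shows that an extremal directed harmonic current is the limit of the Nevanlinna currents of almost every leaf, which answers a question of Dinh and Sibony. By the same method, the abstract and the leafwise heat diffusion coincide on every Riemann surface lamination.
\end{abstract}

\maketitle

\section*{Introduction}

A polynomial vector field on $\IC^k$ defines a foliation of $\IP^k$ by Riemann surfaces which has singular points and, as a rule, no invariant transverse measure. The part of the invariant measures of a flow is then played by the harmonic measures of Garnett \cite{Gar83}, or by the directed positive $dd^c$-closed currents constructed by Berndtsson and Sibony \cite{BS02}. With Birkhoff's theorem in mind, one would like to recover such a current by averaging along a single leaf.

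Dinh, Nguy\^en and Sibony showed in \cite{DNS12} that this is possible when the singularities are linearizable. Let $\omega$ be a Hermitian form on the ambient manifold and let $\phi_x\colon\ID\to L_x$ be a universal covering of the leaf through $x$ with $\phi_x(0)=x$. The \emph{Nevanlinna currents} of the leaf are given by
\begin{equation}\label{eq:nevanlinna}
\langle\tau_{x,r},\alpha\rangle=\frac{1}{N_x(r)}\int\log^+\frac{r}{\abs{\zeta}}\,\phi_x^*\alpha,\qquad N_x(r)=\int\log^+\frac{r}{\abs{\zeta}}\,\phi_x^*\omega .
\end{equation}
If $T$ is an extremal directed positive $dd^c$-closed current of mass one that is carried by hyperbolic leaves, then $\tau_{x,r}\to T$ as $r\to1$ for $T$-almost every $x$. The proof works with the Poincar\'e metric $\omega_P$ of the leaves, and linearizability serves to show that $T\wedge\omega_P$ is a finite measure. Dinh and Sibony asked whether the theorem remains true for non-linearizable singularities \cite[Problem~2.2~(i)]{DS20}.

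More is known for special singularities. Bacher \cite{Bac23a} estimated the Poincar\'e metric of Brody hyperbolic foliations with non-degenerate singularities. For foliations of compact K\"ahler surfaces with hyperbolic singularities and no directed positive closed current, the unique ergodicity theorems of Forn{\ae}ss and Sibony \cite{FS10} and of Dinh, Nguy\^en and Sibony \cite{DNS22} give convergence for every leaf.

A second question concerns the heat equation. The theory of Garnett and Candel \cite{Gar83,Can03} uses the heat kernels of the individual leaves and is designed for compact laminations. For singular laminations an \emph{abstract} heat diffusion on $L^2(T\wedge\omega_P)$ was constructed in \cite{DNS12} by Hilbert space methods. It has good ergodic properties but is not explicit. Nguy\^en raised the question of when it agrees with the \emph{leafwise} diffusion and gave a sufficient condition \cite[Theorem~5.17]{Ngu21}. Bacher \cite[Theorem~1.2]{Bac23b} proved that the two agree for Brody hyperbolic foliations with non-degenerate singularities.

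We answer both questions without estimating the Poincar\'e metric. We remove the singular set and work with a harmonic Radon measure $m$ on a Riemannian lamination $X$ of any dimension. The space $X$ need not be compact and the leaves need not be complete.

Our first result is an ergodic theorem in this generality (Theorem~\ref{theorem:ergodic}). For a relatively compact domain $\Omega$ in a covering of $L_x$, let $G_\Omega f(x)$ be the integral of $f$ against the Green function of $\Omega$ with pole over $x$. If $m$ is an ergodic probability measure and $f\in L^1(m)$, the theorem states that for almost every $x$ and every $\epsilon>0$
$$\Bigl\lvert\frac{G_\Omega f(x)}{G_\Omega1(x)}-\int f\,dm\Bigr\rvert\le\epsilon+\frac{C(f,x,\epsilon)}{G_\Omega1(x)}\qquad\text{for all }\Omega .$$
Thus the averages converge as soon as the mean exit time $G_\Omega1(x)$ tends to infinity, whatever the shape of the domains.

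For holomorphic foliations the exit times do tend to infinity, because Brownian motion on the leaves does not reach the singular set. To see this we study the leafwise heat semigroup on $L^p$, and this also identifies the abstract diffusion. We arrive at the following result (Theorem~\ref{theorem:diffusion} and Corollary~\ref{corollary:nevanlinna}).

\begin{theorem*}
Consider a holomorphic foliation by curves with arbitrary singular set $E$ on a compact complex manifold. Let $T$ be a directed positive $dd^c$-closed current of mass one without mass on $E$.
\begin{enumerate}[(a)]
\item If $T$ is extremal, then $\tau_{x,r}\to T$ as $r\to1$ for every point $x$ of $T$-almost every hyperbolic leaf. The same holds with $r\to\infty$ for leaves covered by $\IC$.
\item The abstract heat diffusion on $L^2(T\wedge\omega_P)$ is the leafwise heat diffusion.
\end{enumerate}
\end{theorem*}

The singularities may be degenerate or non-isolated, and Brody hyperbolicity is not assumed. Part~(a) extends to laminations with a complete pluripolar singular set and, on K\"ahler manifolds, to leaves of any dimension (Theorem~\ref{theorem:main}). Part~(b) holds on every Riemann surface lamination.

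Both parts rest on Poincar\'e's sweeping method, carried out on all plaques of a flow box at once. It approximates potentials from below by functions with compact support in $X$, and for these the harmonicity of $m$ can be used without boundary terms. The deduction of the ergodic theorem follows the pattern of Hopf's maximal lemma \cite{Gar65} and of the filling scheme for Markov processes, see Rost \cite{Ros71} and Fitzsimmons \cite{Fit98}. The same mechanism stabilizes the divisible sandpile below its critical density \cite{LMPU16}, and uniformity in the averaging set appears in a discrete setting in \cite{TZ24}. For diffusion operators on open subsets of $\R^n$, the counterparts of Proposition~\ref{proposition:subinvariance} and Theorem~\ref{theorem:diffusion}~(a) are due to Stannat \cite{Sta99}.

Section~\ref{section:basics} fixes the setting and contains what we need about harmonic measures. In Section~\ref{section:ergodic} we describe the sweeping procedure and prove the ergodic theorem. Section~\ref{section:heat} compares the two heat diffusions. In Section~\ref{section:singular} we turn to complex laminations and Nevanlinna currents. Two lemmas that involve only one leaf are deferred to the appendix.

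\section{Laminations and their harmonic measures}\label{section:basics}

Here we describe the setting and prove an integral inequality on which the later sections rely. Functions are Borel measurable and, unless the value $\infty$ is admitted explicitly, real-valued.

\subsection{(Singular) laminations}

Let $X$ be a locally compact separable metrizable space. A \emph{lamination} of dimension $n\ge1$ on $X$ is an atlas of homeomorphisms from open subsets of $X$ onto products of a ball in $\R^n$ and a locally compact metric space. The changes of coordinates are locally of the form $(z,t)\mapsto(\Psi(z,t),\Lambda(t))$, where all derivatives of $\Psi$ with respect to $z$ exist and are continuous in $(z,t)$. The sets on which $t$ is constant fit together to connected $n$-manifolds, the \emph{leaves}. We write $L_x$ for the leaf through $x$. A union of leaves is called \emph{saturated}.

A function or a leafwise tensor is \emph{smooth} if its leafwise derivatives of all orders exist and are continuous on $X$. The space $\cD$ of smooth functions with compact support contains partitions of unity. We fix a smooth Riemannian metric on the leaves and denote by $\vol$, $\nabla$ and $\Delta$ its volume measure, gradient and Laplacian. Differential equations and inequalities on a leaf are meant in the sense of distributions. For functions on $X$, the terms \emph{compact support} and \emph{locally bounded} refer to the topology of $X$.

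Let $B$ be the open unit ball of $\R^n$. A \emph{flow box} is a set $B\times\Sigma$ inside a relatively compact chart $2B\times\Sigma'$, where $\Sigma$ is open and relatively compact in $\Sigma'$. Its \emph{plaques} are the sets $B\times\{t\}$. We fix a countable cover of $X$ by flow boxes and use only these from now on.

\begin{example}[Singular complex laminations]\label{example:complex}
Let $M$ be a compact complex manifold with a Hermitian form $\omega$ and let $E\subseteq M$ be closed. Let $X$ be a closed subset of $M\setminus E$ carrying a lamination whose charts, for fixed $t$, are holomorphic immersions of balls of $\IC^\ell$ into $M$. By the Cauchy estimates $\omega$ induces a smooth metric on the leaves, and functions in $C_c^\infty(M\setminus E)$ restrict to elements of $\cD$. We call $(M,E,X)$ a \emph{singular complex lamination} if, in addition, $\ell=1$ or $\omega$ is K\"ahler. In both cases the leaves are K\"ahler. Hence, for $\varphi\in C^\infty(M)$, the function $\Delta\varphi$ is a fixed positive multiple of the trace of $dd^c\varphi$ along the leaves.

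The main instance is a holomorphic foliation of $M$ with singular set $E$, for which $X=M\setminus E$.
\end{example}

\begin{example}[The Poincar\'e metric]\label{example:poincare}
Let $X$ be a \emph{Riemann surface lamination}, i.e., $n=2$ and the maps $\Psi(\cdot,t)$ are holomorphic. We equip it with any smooth conformal metric and write $\omega$ for the area form. On the hyperbolic leaves the Poincar\'e metric of curvature $-1$ has the form $\omega_P=\rho\,\omega$, and on the other leaves we put $\rho=1$. By \cite[Proposition~3.1]{DNS12} and its proof, the union of the hyperbolic leaves is a Borel set and $\rho$ is Borel and locally bounded. In general $\rho$ is not continuous on $X$.
\end{example}

\subsection{Harmonic measures and currents}

A Radon measure $m$ on $X$ is \emph{harmonic} if $\int\Delta\varphi\,dm=0$ for all $\varphi\in\cD$. It is \emph{ergodic} if every saturated Borel set is null or has null complement. For the rest of the article $m$ is a harmonic measure. Its local description is due to Garnett \cite{Gar83}, see also \cite[Proposition~5.1]{DNS12}.

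\begin{proposition}\label{proposition:local}
In every flow box $B\times\Sigma$ we have
$$dm(z,t)=h(z,t)\,d\vol_t(z)\,d\nu(t).$$
Here $\vol_t$ is the volume measure of the plaque $B\times\{t\}$, the measure $\nu$ is finite, $h$ is harmonic on each plaque, and $C^{-1}\le h\le C$, $\abs{\nabla h}\le C$ for some constant $C$. The vector fields $b=\nabla\log h$ of two flow boxes agree $m$-almost everywhere on the intersection.
\end{proposition}

\begin{proof}
Disintegrate $m$ on the larger chart $2B\times\Sigma'$ into probability measures $m_t$ on $2B\times\{t\}$. We test harmonicity with $\varphi(z)\beta(t)$, where $\beta\in C_c(\Sigma')$ and $\varphi$ runs through a countable dense subset of $C_c^\infty(2B)$. This shows that almost every $m_t$ is a harmonic distribution. By Weyl's lemma it has a positive harmonic density. We normalize the density to be $1$ at $z=0$, absorb the factor into $\nu$, and put $h(\cdot,t)=1$ for the exceptional $t$. The metrics with $t\in\overline\Sigma$ form a compact family in $C^\infty(2B)$, so the bounds follow from Harnack's inequality and interior gradient estimates.

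If $Z$ is a smooth leafwise vector field with compact support in the box, integration by parts on the plaques gives $\int\langle Z,b\rangle\,dm=-\int\operatorname{div}Z\,dm$. The right side does not depend on the box, which proves the last claim.
\end{proof}

In particular, a Borel set that meets every leaf in a set of volume zero is $m$-null. For the converse direction, let $[N]$ denote the union of the leaves that meet $N$ in a set of positive volume.

\begin{lemma}\label{lemma:saturation}
If $N$ is a Borel set, then so is $[N]$. If $m(N)=0$, then $m([N])=0$.
\end{lemma}

\begin{proof}
Put $N_0=N$ and let $N_{k+1}$ be the union of the plaques that meet $N_k$ in a set of positive volume. These sets are Borel by Fubini's theorem. By Proposition~\ref{proposition:local}, $m(N_k)=0$ implies $m(N_{k+1})=0$. Two plaques of one leaf are joined by a finite chain of overlapping plaques, so $[N]=\bigcup_{k\ge1}N_k$.
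\end{proof}

We say that a property holds on \emph{almost every leaf} if it holds on all leaves outside a saturated Borel null set. By the lemma, a local property that holds on $\nu$-almost every plaque of every box holds on almost every leaf. For instance, a function in $L^1(m)$ is locally integrable on almost every leaf.

\begin{lemma}\label{lemma:green}
Let $u$ and $F$ be bounded functions with compact support such that $\Delta u\ge F$ on almost every leaf. Then $\int_SF\,dm\le0$ for every saturated Borel set $S$.
\end{lemma}

\begin{proof}
After multiplying $u$ and $F$ by $1_S$ we may assume $S=X$. Choose nonnegative $\eta_1,\dots,\eta_N\in\cD$, each supported in a flow box, whose sum is $1$ on a neighborhood of the supports of $u$ and $F$. On each plaque we test the inequality with $\eta_ih$, and then we integrate with respect to $\nu$. Since $\Delta h=0$, this gives
$$\int\eta_iF\,dm\le\int u\,\bigl(\Delta\eta_i+2\langle\nabla\eta_i,b\rangle\bigr)\,dm .$$
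As $b$ does not depend on the box, the right sides add up to zero.
\end{proof}

Taking $u=\pm\varphi$ and $F=\pm\Delta\varphi$ with $\varphi\in\cD$, we see that $1_Sm$ is again harmonic.

\begin{example}[Harmonic currents]\label{example:currents}
On a Riemann surface lamination, a \emph{directed positive harmonic current} is a current $T$ that is given in flow boxes by $\int h(\cdot,t)\,[B\times\{t\}]\,d\nu(t)$ with positive harmonic functions $h(\cdot,t)$, cf.\ \cite[Proposition~2.3]{DNS12}. Here the brackets denote integration over the plaque. By Proposition~\ref{proposition:local} these currents correspond bijectively to the harmonic measures $m=T\wedge\omega$.

Let $(M,E,X)$ be a singular complex lamination with $\ell=1$. A continuous real $(1,1)$-form $\alpha$ on $M$ restricts to $f_\alpha\omega$ on the leaves, where $f_\alpha\in C_b(X)$. If $m$ is finite, we regard $T$ as a current of mass $m(X)$ on $M$ through
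$$\langle T,\alpha\rangle=\int f_\alpha\,dm .$$
Every positive $dd^c$-closed current on $M$ that is directed by a holomorphic foliation by curves and has no mass on the singular set is of this form, see \cite{BS02,DNS12}.
\end{example}

\section{Sweeping along the leaves and an ergodic theorem for Green averages}\label{section:ergodic}

To each function $f$ we attach an increasing sequence of compactly supported functions whose limit dominates all Green potentials of $f$. Lemma~\ref{lemma:green} applies to every member of the sequence. This forces the limit to be finite when $f$ has negative mean, and the ergodic theorem follows.

\subsection{Green averages and the sweeping procedure}

\begin{definition}[Domains over a point]
A \emph{domain over} $x\in X$ consists of a connected Riemannian covering $\pi\colon\tilde L\to L_x$, a relatively compact connected open set $\Omega\subseteq\tilde L$ that is not dense, and a point $o\in\Omega$ with $\pi(o)=x$. We refer to it simply as $\Omega$ and put
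$$G_\Omega f(x)=\int_\Omega g_\Omega(o,y)\,f(\pi(y))\,d\vol(y),$$
where $g_\Omega$ is the Dirichlet Green function of $-\Delta$ on $\Omega$. The \emph{Green average} $m_{x,\Omega}$ is the probability measure $f\mapsto G_\Omega f(x)/G_\Omega1(x)$ on $X$.
\end{definition}

The boundary of $\Omega$ may be irregular, in which case $g_\Omega$ is the increasing limit of the Green functions of smooth subdomains. Since $\pi(\overline\Omega)$ is compact in $X$, the number $G_\Omega f(x)\in(-\infty,\infty]$ is defined whenever $f$ is locally bounded below.

A \emph{cell} is a subset $B'\times\Sigma$ of a flow box $B\times\Sigma$, where $B'$ is a ball with rational center and radius and $\overline{B'}\subseteq B$. Its \emph{slices} are the sets $B'\times\{t\}$. The slices contained in a leaf form a base of the topology of that leaf. We fix a sequence $V_1,V_2,\dots$ of cells in which every cell occurs infinitely often.

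Let $c\ge0$ be locally bounded, let $f$ be locally bounded below and put $f_k=\min(f,k)$. We start from $u_0=0$. Given $u_{k-1}$, we solve on each slice $P$ of $V_k$ the Dirichlet problem
\begin{equation}\label{eq:dirichlet}
(c-\Delta)w=f_k\ \text{ in }P,\qquad w=u_{k-1}\ \text{ on }\partial P,
\end{equation}
and put $u_k=\max(u_{k-1},w)$ on $P$. Outside $V_k$ we put $u_k=u_{k-1}$. We call $(u_k)$ the \emph{sweeping sequence} of $(c,f)$ and write $u=\lim_ku_k\colon X\to[0,\infty]$ for its limit.

\begin{proposition}\label{proposition:sweeping}
\begin{enumerate}[(a)]
\item Each $u_k$ is a bounded nonnegative Borel function with compact support. On every leaf it is continuous, belongs to $W^{1,2}_\loc$ and satisfies
$$(c-\Delta)u_k\le1_{\{u_k>0\}}f_k .$$
\item Let $c=0$. Then $G_\Omega f(x)\le u(x)$ for every $x\in X$ and every domain $\Omega$ over $x$. On each leaf, $u$ is either identically $\infty$ or locally integrable. In the second case it is finite on the whole leaf provided that $f$ is locally bounded.
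\item Let $f\ge0$ be locally bounded. If the equation $(c-\Delta)v=f$ has a nonnegative continuous solution on a leaf, then $u$ is the smallest such solution on that leaf.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use induction on $k$. Let $V_k=B'\times\Sigma$. The closed slices of $V_k$ lie in the compact subset $\overline{B'}\times\overline\Sigma$ of the chart $2B\times\Sigma'$. Hence every point of a leaf has a neighborhood in the leaf that meets at most one of them. Since $f_{k-1}\le f_k$, the assertions about the restriction of $u_k$ to a leaf follow from Lemma~\ref{lemma:pasting}.

The function $u_k$ vanishes outside $V_1\cup\dots\cup V_k$. It is bounded because the maximum principle gives $\abs w\le\sup u_{k-1}+C\sup_{V_k}\abs{f_k}$ with $C$ independent of the slice. To see that it is Borel, note that
$$t\mapsto\bigl(c(\cdot,t),f_k(\cdot,t),u_{k-1}(\cdot,t)\bigr)\in L^{2n}(B')\times L^{2n}(B')\times C(\partial B')$$
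is weakly measurable by Fubini's theorem, and hence Borel since the target is separable. By standard elliptic estimates \cite[Chapters~8 and~9]{GT01}, the solution $w\in C(\overline{B'})$ of \eqref{eq:dirichlet} depends continuously on $t$ and on these data, as long as $c$ stays nonnegative and uniformly bounded. Thus $w$ is a Borel function on $V_k$.

(b) On each leaf $u$ is lower semicontinuous. Fix a slice $P$ and $j\in\mathbb N$, and let $H_P$ and $G_P$ be the Poisson and the Green operator of $P$. For infinitely many $k\ge j$ the set $P$ is a slice of $V_k$, and then $u\ge H_Pu_{k-1}+G_Pf_j$ on $P$. Monotone convergence yields $u\ge H_Pu+G_Pf_j$. Lemma~\ref{lemma:super} now gives the dichotomy and the inequality $G_\Omega f_j(x)\le u(x)$, in which we let $j\to\infty$.

Suppose that $f$ is locally bounded, that $u$ is locally integrable on $L_x$ and that $x\in P$. By (a) the functions $u_k-G_Pf^+$ are continuous and subharmonic on $P$, and they are at most $u$. The local mean value inequality gives $u_k(x)\le G_Pf^+(x)+C\int_Pu\,d\vol$ with $C$ independent of $k$. Hence $u(x)<\infty$.

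(c) If $v$ is a nonnegative continuous solution, then $u_k\le v$ for all $k$ by induction and the comparison principle. By (a) and $f\ge0$ we have $(c-\Delta)u_{k-1}\le f_k$, so the solution of \eqref{eq:dirichlet} satisfies $w\ge u_{k-1}$. Therefore $u_k=w$ on the slices of $V_k$. On a given slice, infinitely many $u_k$ thus solve $(c-\Delta)u_k=f$. As $0\le u_k\le v$, interior estimates show that these converge locally uniformly on the slice. Hence $u$ is a continuous solution with $0\le u\le v$.
\end{proof}

\subsection{An ergodic theorem that is uniform in the domain}

Let $q\in L^1(m)$ be locally bounded and strictly positive. If $m$ is finite, one can take $q=1$. For $f\in L^1(m)$ we denote by $\bar f$ the conditional expectation of $f/q$ with respect to the finite measure $qm$ and the $\sigma$-algebra of saturated Borel sets. Thus $\bar f$ is constant on each leaf and
$$\int_S\bar fq\,dm=\int_Sf\,dm$$
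for every saturated Borel set $S$. If $m$ is ergodic, then $\bar f=\int f\,dm/\int q\,dm$.

\begin{theorem}\label{theorem:ergodic}
Let $m$ be a harmonic measure on $X$ and let $f\in L^1(m)$.
\begin{enumerate}[(a)]
\item For every $\lambda>0$ there is a Borel set $A$ with $\int_Aq\,dm\le\lambda^{-1}\int\abs f\,dm$ such that
$$G_\Omega\abs f(x)\le\lambda\,G_\Omega q(x)$$
for all $x\notin A$ and all domains $\Omega$ over $x$.
\item For almost every $x$ and every $\epsilon>0$ there is $C<\infty$ such that
$$\abs{G_\Omega f(x)-\bar f(x)\,G_\Omega q(x)}\le\epsilon\,G_\Omega q(x)+C$$
for all domains $\Omega$ over $x$. If $f$ is locally bounded, this holds at every point of almost every leaf.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F\in L^1(m)$ be locally bounded below and let $(u_k)$ be the sweeping sequence of $(0,F)$, with limit $u$. By Proposition~\ref{proposition:sweeping}~(a) and Lemma~\ref{lemma:green}, the integral of $\min(F,k)$ over $S\cap\{u_k>0\}$ is nonnegative for every saturated Borel set $S$. The sets $\{u_k>0\}$ increase to $\{u>0\}$, so dominated convergence gives
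\begin{equation}\label{eq:hopf}
\int_{S\cap\{u>0\}}F\,dm\ge0 .
\end{equation}

(a) Take $F=\abs f-\lambda q$ and $A=\{u>0\}$. The bound for $A$ follows from \eqref{eq:hopf} with $S=X$. For $x\notin A$ we have $G_\Omega F(x)\le u(x)=0$ by Proposition~\ref{proposition:sweeping}~(b).

(b) By (a), for almost every $x$ all the integrals $G_\Omega f(x)$ converge absolutely. If $f$ is locally bounded, this is true for every $x$. Since we may replace $f$ by $-f$, it suffices to bound $G_\Omega f(x)$ from above.

For $j\in\mathbb N$ put $f^{j}=\max(f,-j)\in L^1(m)$. For $\lambda\in\mathbb Q$ let $u^{j,\lambda}$ be the limit of the sweeping sequence of $(0,f^{j}-\lambda q)$, and put
$$I_{j,\lambda}=\{u^{j,\lambda}=\infty\},\qquad S_{j,\lambda}=[I_{j,\lambda}]\cap\{\overline{f^{j}}<\lambda\}.$$
The set $S_{j,\lambda}$ is saturated and Borel, and $u^{j,\lambda}=\infty$ on it by Proposition~\ref{proposition:sweeping}~(b). From \eqref{eq:hopf} we get
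$$0\le\int_{S_{j,\lambda}}(f^{j}-\lambda q)\,dm=\int_{S_{j,\lambda}}(\overline{f^{j}}-\lambda)\,q\,dm .$$
The last integrand is strictly negative, so $m(S_{j,\lambda})=0$. The set $I_{j,\lambda}\setminus[I_{j,\lambda}]$ is null as well, because it meets every leaf in a set of volume zero. If $f$ is locally bounded, it is empty by Proposition~\ref{proposition:sweeping}~(b). Finally, $\overline{f^{j}}\to\bar f$ outside a saturated null set by monotone convergence.

Let $x$ lie outside these countably many null sets and let $\epsilon>0$. Choose $j$ and $\lambda\in\mathbb Q$ with $\overline{f^{j}}(x)<\lambda<\bar f(x)+\epsilon$. Since $x\notin S_{j,\lambda}$, we have $x\notin[I_{j,\lambda}]$, and hence $u^{j,\lambda}(x)<\infty$. For every domain $\Omega$ over $x$, Proposition~\ref{proposition:sweeping}~(b) gives
\begin{equation*}
G_\Omega f(x)\le G_\Omega f^{j}(x)\le(\bar f(x)+\epsilon)\,G_\Omega q(x)+u^{j,\lambda}(x).\qedhere
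\end{equation*}
\end{proof}

For finite measures the theorem becomes a statement about equidistribution.

\begin{corollary}\label{corollary:equidistribution}
Let $m$ be a harmonic probability measure. For almost every leaf $L$ there is a probability measure $m_L$ on $X$ such that
$$\int f\,dm_{x,\Omega_j}\to\int f\,dm_L,\qquad f\in C_b(X),$$
for every $x\in L$ and every sequence of domains $\Omega_j$ over $x$ with $G_{\Omega_j}1(x)\to\infty$. Moreover, $m=\int m_{L_x}\,dm(x)$. If $m$ is ergodic, then $m_L=m$ for almost every leaf.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theorem:ergodic}~(b) with $q=1$ to a countable dense subset of $C_0(X)$. For almost every leaf $L$ we obtain a measure $m_L$ of mass at most one which is the vague limit of all the sequences in question and satisfies $\int f\,dm_{L_x}=\bar f(x)$ for $f$ in the countable set. This gives the last two assertions. In particular, $\int m_{L_x}(X)\,dm(x)=1$, so almost every $m_L$ is a probability measure. Vague convergence of probability measures to a probability measure implies convergence on $C_b(X)$.
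\end{proof}

\begin{example}[Balls in hyperbolic leaves]
Suppose that the leaves are complete with constant curvature $-1$ and that $n\ge2$. For the ball of radius $R$ about $o$ in the universal covering, $g_\Omega(o,y)$ is a constant multiple of
$$\int_{d(o,y)}^R(\sinh s)^{1-n}\,ds,$$
and $G_\Omega1(x)\to\infty$ as $R\to\infty$. For $n=2$ the resulting averages are those of \cite{DNS12}. The corollary extends their convergence to every dimension.
\end{example}

\section{Leafwise and abstract heat diffusions}\label{section:heat}

In order to include the Poincar\'e metric we allow for a change of time. Let $\rho$ be a locally bounded Borel function on $X$ whose restriction to each leaf is strictly positive and of class $C^\infty$. We put
$$\mu=\rho m,\qquad\Delta_\rho=\rho^{-1}\Delta .$$
The \emph{Poincar\'e case} is the one in which $\rho$ is as in Example~\ref{example:poincare} and $m=T\wedge\omega$ is carried by the hyperbolic leaves. Then $\mu=T\wedge\omega_P$, and $\Delta_\rho$ is the Laplacian of the Poincar\'e metric on almost every leaf. For an arbitrary $T$, the measure $T\wedge\omega_P$ depends only on the restriction of $T$ to the hyperbolic leaves, so nothing is lost by this assumption.

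The \emph{leafwise heat diffusion} $(D_t)$ acts on each leaf as the minimal heat semigroup of $\Delta_\rho$. We recall its standard properties, see \cite[Chapters~7 and~8]{Gri09}. It is given by sub-Markovian kernels. For bounded $f$ on a leaf, $D_tf(x)$ is continuous in $(t,x)$ for $t>0$, and it tends to $f(x)$ as $t\to0$ if $f$ is continuous. For bounded $f\ge0$ and $\lambda>0$ the function
$$R_\lambda f=\int_0^\infty e^{-\lambda t}D_tf\,dt$$
is the smallest nonnegative continuous solution of $(\lambda-\Delta_\rho)v=f$. Since Brownian paths lift to coverings, the minimal heat semigroup of a covering $\pi\colon\tilde L\to L$ satisfies
\begin{equation}\label{eq:covering}
\tilde D_t(f\circ\pi)=(D_tf)\circ\pi .
\end{equation}
A leaf is \emph{stochastically complete} if $D_t1=1$ on it for one, and then for all, $t>0$.

\begin{proposition}\label{proposition:subinvariance}
If $f\ge0$ is a Borel function on $X$, then so is $D_tf$, possibly with the value $\infty$, and
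$$\int D_tf\,d\mu\le\int f\,d\mu .$$
For $1\le p<\infty$ the operators $D_t$ form a strongly continuous contraction semigroup on $L^p(\mu)$. If $\mu$ is finite, it is invariant under $(D_t)$ if and only if almost every leaf is stochastically complete.
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $f$ is bounded. According to Proposition~\ref{proposition:sweeping}~(c), the sweeping sequence $(u_k)$ of $(\lambda\rho,\rho f)$ increases to $R_\lambda f$, which is therefore Borel. We have $\Delta u_k\ge\lambda\rho u_k-1_{\{u_k>0\}}\rho f$, so Lemma~\ref{lemma:green} gives $\lambda\int u_k\,d\mu\le\int f\,d\mu$. Hence $\lambda\int R_\lambda f\,d\mu\le\int f\,d\mu$. Now
$$(\lambda R_\lambda)^jf(x)=\int_0^\infty\frac{\lambda^js^{j-1}e^{-\lambda s}}{(j-1)!}\,D_sf(x)\,ds ,$$
and for $\lambda=j/t$ this converges to $D_tf(x)$ as $j\to\infty$. The first assertion follows with Fatou's lemma.

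Since $\abs{D_tf}^p\le D_t\abs f^p$, each $D_t$ is a contraction of $L^p(\mu)$. For $f\in C_c(X)$ we have $D_tf\to f$ pointwise as $t\to0$ and $\norm{D_tf}_p\le\norm f_p$. Together these imply convergence in $L^p(\mu)$, and strong continuity follows by density.

Let $\mu$ be finite. If it is invariant, then $D_11=1$ almost everywhere, and hence on almost every leaf by Lemma~\ref{lemma:saturation} and continuity. Conversely, suppose that $D_t1=1$ almost everywhere and let $0\le f\le1$. The inequalities for $f$ and $1-f$ add up to an equality, so both are equalities.
\end{proof}

Let $A_p$ be the generator of $(D_t)$ on $L^p(\mu)$. By Fubini's theorem its resolvent is given by the kernels $R_\lambda$. We compare $A_p$ with two other realizations of $\Delta_\rho$. The \emph{maximal} one, $\Dmax_p$, is defined for those $v\in L^p(\mu)$ for which there is $F\in L^p(\mu)$ with $\Delta_\rho v=F$ on almost every leaf, and it maps $v$ to $F$.

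For the other one, let $W$ be the space of all $v\in L^2(\mu)$ that belong to $W^{1,2}_\loc$ on almost every leaf and have finite norm
$$\norm v_W^2=\int v^2\,d\mu+\int\abs{\nabla v}^2\,dm .$$
It is a Hilbert space, because a Cauchy sequence has a subsequence that converges in $W^{1,2}_\loc$ on almost every leaf. Let $W_0$ be the closure of $\cD$ in $W$.

\begin{definition}[Abstract heat diffusion]
Let $\Dabs$ be the restriction of $\Dmax_2$ to the elements of its domain that lie in $W_0$. If $\Dabs$ generates a strongly continuous semigroup on $L^2(\mu)$, this semigroup is called the \emph{abstract heat diffusion}.
\end{definition}

Up to the normalization of the Laplacian, this is the construction of \cite{DNS12}. There one starts from the form $-\int\varphi\,\Delta_\rho v\,d\mu$ on $\cD$, which by Proposition~\ref{proposition:local} equals
$$\mathcal E(v,\varphi)=\int\langle\nabla v,\nabla\varphi+\varphi b\rangle\,dm ,$$
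and takes the associated operator in the completion $W_0$. For $v\in W_0$ and $F\in L^2(\mu)$ we have $\mathcal E(v,\varphi)=-\int F\varphi\,d\mu$ for all $\varphi\in\cD$ if and only if $\Delta_\rho v=F$ on almost every leaf. This is seen with product test functions, as in the proof of Proposition~\ref{proposition:local}.

\begin{lemma}\label{lemma:compact support}
Every bounded $v\in W$ with compact support belongs to $W_0$.
\end{lemma}

\begin{proof}
Using a partition of unity we may assume that $v$ has compact support in a flow box. By the bounds on $h$, it then defines an element of $L^2(\Sigma,\nu;W_0^{1,2}(B))$. Finite sums of functions $\varphi(z)\beta(t)$ with $\varphi\in C_c^\infty(B)$ and $\beta\in C_c(\Sigma)$ are dense in this space and belong to $\cD$. Since $h$ and $\rho$ are bounded on the box, convergence in this space implies convergence in $W$.
\end{proof}

\begin{theorem}\label{theorem:diffusion}
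\begin{enumerate}[(a)]
\item We have $A_2\subseteq\Dabs$, and $A_p\subseteq\Dmax_p$ for $1\le p<\infty$. In particular, whenever the abstract heat diffusion exists, it is the leafwise heat diffusion.
\item In the Poincar\'e case $A_p=\Dmax_p$ for $1\le p<\infty$. Hence the abstract heat diffusion exists and equals $(D_t)$, and no other restriction of $\Dmax_p$ generates a strongly continuous semigroup.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $f\in L^p(\mu)$ be nonnegative. The functions $R_1\min(f,j)$ increase to $R_1f\in L^p(\mu)$, and both $f$ and $R_1f$ are locally integrable on almost every leaf. We may therefore pass to the limit in the equation and obtain $(1-\Delta_\rho)R_1f=f$ on almost every leaf. By linearity $A_p\subseteq\Dmax_p$.

Now let $f\in L^2(\mu)$ be nonnegative and bounded, and let $(u_k)$ be the sweeping sequence of $(\rho,\rho f)$. On each leaf we have $-\Delta u_k\le\rho f$. Testing this with $u_k\varphi$, where $\varphi\ge0$ is a test function on the leaf, we find
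$$\tfrac12\Delta u_k^2\ge\abs{\nabla u_k}^2-\rho fu_k .$$
We replace $\abs{\nabla u_k}^2$ by $\min(\abs{\nabla u_k}^2,j)$, apply Lemma~\ref{lemma:green} and let $j\to\infty$. As $u_k\le R_1f$, the result is
$$\int\abs{\nabla u_k}^2\,dm\le\int fu_k\,d\mu\le\norm f_2^2 .$$
By Lemma~\ref{lemma:compact support} the functions $u_k$ lie in $W_0$, and $\norm{u_k}_W^2\le2\norm f_2^2$. They converge to $R_1f$ in $L^2(\mu)$, so weak compactness gives $R_1f\in W_0$ with the same bound. Truncation and weak compactness remove the assumption that $f$ is bounded, and linearity that $f\ge0$. Thus $A_2\subseteq\Dabs$. A generator has no proper extension that is again a generator, which proves the last claim.

(b) Since $1-A_p$ is surjective, it suffices by (a) to show that $1-\Dmax_p$ is injective. Let $v\in L^p(\mu)$ satisfy $\Delta_\rho v=v$ on a hyperbolic leaf $L$. By Weyl's lemma, $v$ agrees almost everywhere on $L$ with a smooth function $\tilde v$. Let $\Phi$ be the radial eigenfunction of the hyperbolic Laplacian on $\ID$ with eigenvalue $1$ and $\Phi(0)=1$. It is larger than $1$ away from the origin. For $x\in L$, the average of $\tilde v\circ\phi_x$ over the rotations of $\ID$ is a radial eigenfunction and hence equals $\tilde v(x)\Phi$. The heat kernel of $\ID$ at time $1$ with pole at $0$ defines a rotation invariant probability measure $\sigma$. By \eqref{eq:covering},
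$$D_1\abs v(x)=\int\abs{\tilde v\circ\phi_x}\,d\sigma\ge\kappa\,\abs{\tilde v(x)},\qquad\text{where }\kappa=\int\min(\Phi,2)\,d\sigma>1 .$$
If $\Dmax_pv=v$, we therefore have $D_1\abs v\ge\kappa\abs v$ almost everywhere. As $D_1$ is a contraction of $L^p(\mu)$, this forces $v=0$.
\end{proof}

\section{Pluripolar singular sets and the convergence of Nevanlinna currents}\label{section:singular}

\subsection{The singular set is not reached}

Let $(M,E,X)$ be a singular complex lamination as in Example~\ref{example:complex}. From now on $\rho=1$. We call $E$ \emph{complete pluripolar} if $E=\{\psi=-\infty\}$ for a quasi-plurisubharmonic function $\psi$ on $M$. Every nowhere dense analytic subset has this property \cite[Lemma~5]{Dem90}, in particular the singular set of a holomorphic foliation. Cut-off functions built from such a $\psi$ are a standard tool for currents, compare \cite{BS02}.

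\begin{proposition}\label{proposition:pluripolar}
Let $E$ be complete pluripolar and let $m$ be a harmonic measure on $X$.
\begin{enumerate}[(a)]
\item Almost every leaf is stochastically complete for the metric induced by $\omega$.
\item If $m$ is finite, then $\int\Delta\varphi\,dm=0$ for all $\varphi\in C^\infty(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Demailly's regularization theorem \cite{Dem92}, see also \cite{BK07}, the function $\psi$ is the decreasing limit of functions $\psi_j\in C^\infty(M)$ with $dd^c\psi_j\ge-C_0\omega$ for a constant $C_0$. After subtracting a constant we have $\psi_j\le0$. By Example~\ref{example:complex} there is $C>0$ with $\Delta\psi_j\ge-C$ on $X$ for all $j$. As $E$ is compact, for each $k$ there is $j(k)$ such that $\psi_{j(k)}<-2k$ near $E$. Let $\theta\colon\R\to[0,\infty)$ be smooth and convex with $\theta=0$ on $(-\infty,-2]$, $\theta(0)=1$ and $0\le\theta'\le1$. Then $\chi_k=\theta(\psi_{j(k)}/k)$ belongs to $\cD$ and satisfies
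$$\theta(\psi/k)\le\chi_k\le1,\qquad\Delta\chi_k\ge-C/k .$$
In particular, $\chi_k\to1$ pointwise on $X$.

(a) The function $v=\chi_k-(1+C/k)R_11$ is Borel and of class $C^\infty$ on each leaf, and
$$\Delta v\ge-C/k+(1+C/k)(1-R_11)=1-(1+C/k)R_11\ge v .$$
Kato's inequality gives $\Delta v^+\ge v^+$ on each leaf. Since $0\le v^+\le\chi_k$, Lemma~\ref{lemma:green} shows that $v^+=0$ almost everywhere. Letting $k\to\infty$ we obtain $R_11=1$ almost everywhere, and by continuity on almost every leaf. On these leaves $D_t1=1$.

(b) From $\int\Delta\chi_k\,dm=0$ we get $\int\abs{\Delta\chi_k}\,dm\le2Cm(X)/k$. From $\int\Delta\chi_k^2\,dm=0$ we then get $\int\abs{\nabla\chi_k}^2\,dm=-\int\chi_k\Delta\chi_k\,dm\to0$. As $\varphi$, $\nabla\varphi$ and $\Delta\varphi$ are bounded on $X$, we may let $k\to\infty$ in
\begin{equation*}
0=\int\bigl(\chi_k\Delta\varphi+2\langle\nabla\chi_k,\nabla\varphi\rangle+\varphi\Delta\chi_k\bigr)\,dm .\qedhere
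\end{equation*}
\end{proof}

Together with Proposition~\ref{proposition:subinvariance}, part~(a) shows that every finite harmonic measure is invariant under the leafwise diffusion, although the leaves are in general incomplete.

\subsection{Equidistribution of the leaves of singular complex laminations}

An \emph{exhaustion over} $x$ is an increasing sequence of domains over $x$ that lie in one noncompact covering of $L_x$, have the same base point, and whose union is the whole covering.

\begin{theorem}\label{theorem:main}
Let $(M,E,X)$ be a singular complex lamination of any dimension with $E$ complete pluripolar, and let $m$ be a harmonic probability measure on $X$. For almost every leaf $L$ there is a probability measure $m_L$ on $X$ such that
$$\int f\,dm_{x,\Omega_j}\to\int f\,dm_L,\qquad f\in C_b(X),$$
for every $x\in L$ and every exhaustion $(\Omega_j)$ over $x$. We have $m=\int m_{L_x}\,dm(x)$, and $m_L=m$ for almost every leaf if $m$ is ergodic.
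\end{theorem}

\begin{proof}
The Dirichlet heat kernels of an exhaustion increase to the minimal heat kernel of the covering, and the Green function is the time integral of the heat kernel \cite[Chapter~13]{Gri09}. With \eqref{eq:covering} this gives
$$\lim_{j\to\infty}G_{\Omega_j}1(x)=\int_0^\infty\tilde D_t1(o)\,dt=\int_0^\infty D_t1(x)\,dt .$$
By Proposition~\ref{proposition:pluripolar}~(a) the last integral is infinite at every point of almost every leaf. Hence Corollary~\ref{corollary:equidistribution} applies.
\end{proof}

For $\ell=1$ the theorem can be expressed through currents. By Proposition~\ref{proposition:pluripolar}~(b), a directed positive harmonic current of finite mass is $dd^c$-closed on all of $M$. Such a current $T$ is \emph{extremal} if every directed positive $dd^c$-closed current $T'\le T$ on $M$ is a multiple of $T$. We define $\tau_{x,r}$ by \eqref{eq:nevanlinna} also when $L_x$ is covered by $\IC$, and we write $r_L=1$ for leaves covered by $\ID$ and $r_L=\infty$ for leaves covered by $\IC$.

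\begin{corollary}\label{corollary:nevanlinna}
Let $(M,E,X)$ be a singular complex lamination with $\ell=1$ and $E$ complete pluripolar, and let $T$ be a directed positive harmonic current of mass one. For almost every leaf $L$ there is a positive current $T_L$ of mass one on $M$ such that the following hold.
\begin{enumerate}[(a)]
\item Unless $L\cong\IP^1$, we have $\tau_{x,r}\to T_L$ as $r\to r_L$ for every $x\in L$.
\item $T=\int T_{L_x}\,d(T\wedge\omega)(x)$.
\item If $T$ is extremal, then $T_L=T$ for almost every leaf.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{theorem:main} to $m=T\wedge\omega$ and put $\langle T_L,\alpha\rangle=\int f_\alpha\,dm_L$, with $f_\alpha$ as in Example~\ref{example:currents}. Then (b) is immediate.

(a) Green functions are conformally invariant in dimension two. Hence the disc $\Omega=\{\abs\zeta<r\}$ in the universal covering has the Green function $g_\Omega(0,\zeta)=\frac1{2\pi}\log(r/\abs\zeta)$ for the metric $\phi_x^*\omega$, and
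$$\langle\tau_{x,r},\alpha\rangle=\frac{G_\Omega f_\alpha(x)}{G_\Omega1(x)}=\int f_\alpha\,dm_{x,\Omega}.$$
Every sequence of radii increasing to $r_L$ gives an exhaustion over $x$.

(c) Let $S$ be a saturated Borel set. The measure $1_Sm$ is harmonic, so the corresponding current is $dd^c$-closed on $M$ by Proposition~\ref{proposition:pluripolar}~(b). It is at most $T$ and therefore a multiple of $T$. This means that $m(S)\in\{0,1\}$. Thus $m$ is ergodic and $m_L=m$ for almost every leaf.
\end{proof}

\begin{example}[Holomorphic foliations by curves]
For a holomorphic foliation by curves on a compact complex manifold the set $E$ is analytic, so the corollary applies whatever the singularities are. This gives part~(a) of the theorem in the introduction and a positive answer to \cite[Problem~2.2~(i)]{DS20}. Part~(b) of that theorem is Theorem~\ref{theorem:diffusion}~(b) for $X=M\setminus E$.
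\end{example}

We close with comments on the hypotheses and on the limits of the method.

\begin{remark}
\begin{enumerate}[(a)]
\item Corollary~\ref{corollary:nevanlinna} fails for general closed sets $E$. Take $M=\IP^1$, $X=\ID$ and $E=\IP^1\setminus\ID$. Each Poisson kernel defines an extremal directed positive harmonic current of finite mass on $X$. However, $\tau_{x,r}$ converges to the current given by a multiple of the Green function of $\ID$ with pole at $x$, which is not harmonic and depends on $x$.
\item The hypothesis on $E$ enters Theorem~\ref{theorem:main} only through the divergence of the mean exit times. For $\ell=1$ this amounts to $N_x(r)\to\infty$, a property that Forn{\ae}ss and Sibony use to construct harmonic currents as cluster points of the $\tau_{x,r}$, see \cite[Section~5]{FS08}.
\item The proof gives no rate of convergence and no information on the exceptional leaves. It does not apply to averages without the Green weight, and we make no claim about the growth of $N_x(r)$ or the size of $T\wedge\omega_P$.
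\end{enumerate}
\end{remark}

\appendix
\section{Subsolutions and supersolutions on a manifold}

Let $L$ be a connected Riemannian manifold and let $c\ge0$ and $f$ be locally bounded functions on $L$. By a \emph{coordinate ball} we mean a Euclidean ball whose closure lies in a chart. The two lemmas below are variants of classical facts, stated in the form used in Proposition~\ref{proposition:sweeping}.

We call $u\colon L\to[0,\infty)$ \emph{admissible} if it is continuous, belongs to $W^{1,2}_\loc(L)$ and satisfies $(c-\Delta)u\le1_{\{u>0\}}f$. For such $u$ and a coordinate ball $P$ there is a unique solution $w$ of $(c-\Delta)w=f$ in $P$ with $w-u\in W_0^{1,2}(P)$. It is continuous on $\overline P$ and equals $u$ on $\partial P$, see \cite[Chapter~8]{GT01}.

\begin{lemma}\label{lemma:pasting}
If $u$ is admissible, then so is the function $u'$ that equals $\max(u,w)$ on $P$ and $u$ elsewhere.
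\end{lemma}

\begin{proof}
Let $s=(w-u)^+$, extended by zero outside $P$. Then $u'=u+s$ is continuous and lies in $W^{1,2}_\loc(L)$. Let $\varphi\in C_c^\infty(L)$ be nonnegative and put $\eta=\min(s/\epsilon,1)$. We test the equation for $w$ with $\eta\varphi$ and the inequality for $u$ with $(1-\eta)\varphi$. The sum of the two relations is
\begin{multline*}
\int\langle\nabla u+\eta\nabla(w-u),\nabla\varphi\rangle+\int\varphi\,\langle\nabla(w-u),\nabla\eta\rangle+\int c\,(u+\eta(w-u))\,\varphi\\
\le\int\bigl(\eta+(1-\eta)1_{\{u>0\}}\bigr)f\varphi ,
\end{multline*}
where all integrals are with respect to $\vol$ and the terms containing $w$ vanish outside $P$. Since $\nabla\eta=\epsilon^{-1}1_{\{0<s<\epsilon\}}\nabla(w-u)$, the second integral is nonnegative and can be dropped. As $\epsilon\to0$ we have $\eta\to1_{\{s>0\}}$, and $\{s>0\}\cup\{u>0\}=\{u'>0\}$. Dominated convergence gives
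\begin{equation*}
\int\langle\nabla u',\nabla\varphi\rangle+\int cu'\varphi\le\int_{\{u'>0\}}f\varphi .\qedhere
\end{equation*}
\end{proof}

For the second lemma let $c=0$, and let $H_P$ and $G_P$ be the Poisson and the Green operator of a coordinate ball $P$. We use the following facts from potential theory, see \cite[Part~IV]{Bre60} and \cite[Chapter~VII]{Her62}. A lower semicontinuous function $s$ with values in $(-\infty,\infty]$ is hyperharmonic as soon as $s\ge H_Ps$ on $P$ for all $P$ in some base of coordinate balls. In particular, being hyperharmonic is a local property. A hyperharmonic function obeys the minimum principle, and on a connected open set it is either identically $\infty$ or locally integrable.

\begin{lemma}\label{lemma:super}
Let $u\colon L\to[0,\infty]$ be lower semicontinuous and suppose that $u\ge H_Pu+G_Pf$ on $P$ for all $P$ in a base of coordinate balls. Then $u$ is either identically $\infty$ or locally integrable, and $G_\Omega f(x)\le u(x)$ for every $x\in L$ and every domain $\Omega$ over $x$.
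\end{lemma}

\begin{proof}
Let $v$ be a continuous solution of $-\Delta v=f$ on an open subset of $L$. Then $v=H_Pv+G_Pf$ on each coordinate ball $P$ whose closure lies in this set, so $u-v$ is hyperharmonic there. Such $v$ exist near every point. Hence every point has a neighborhood on which $u$ is either identically $\infty$ or locally integrable, and the first claim follows from the connectedness of $L$.

Let $\Omega'$ be a domain with smooth boundary that contains the base point $o$ and is relatively compact in $\Omega$. Let $v$ solve $-\Delta v=f\circ\pi$ in $\Omega'$ with zero boundary values. Since $\pi$ is a local isometry, $u\circ\pi-v$ is hyperharmonic on $\Omega'$. Its lower limits at the boundary are nonnegative, so the minimum principle gives $u(x)\ge v(o)=G_{\Omega'}f(x)$. As $f\circ\pi$ is bounded on $\Omega$, we may let $\Omega'$ increase to $\Omega$.
\end{proof}

\end{document}
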